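# A short proof of the Blayac–Viaggi theorem on divisible convex sets with properly embedded cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blayac and Viaggi proved that in every dimension $d\ge3$ some non-strictly convex domain is divided by a Zariski dense group. We give a short proof, including their description of the boundary and of the relatively hyperbolic structure. Convexity comes from one explicit concave function, and the hyperbolic building block comes from a congruence modulo 8.

## 1. Introduction

An open set $\Omega\subset\mathbb{RP}^d$ is *properly convex* if it is convex and bounded in an affine chart. A discrete group of projective transformations *divides* $\Omega$ if it preserves $\Omega$ and acts cocompactly on it. A *properly embedded cone* is a subset of $\Omega$, with relative boundary in $\partial\Omega$, which is the relative interior of the convex hull of a $(d-2)$-dimensional solid ellipsoid (the *base*) and a point outside its span.

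**Theorem** (Blayac–Viaggi [BV, Theorems 1.1 and 1.3]). *For every $d\ge3$ there is a properly convex open set $\Omega\subset\mathbb{RP}^d$ which is not strictly convex and is divided by a torsion-free Zariski dense subgroup $\Gamma<\mathrm{SL}_{d+1}(\mathbb R)$. Moreover, there is a nonempty $\Gamma$-invariant family $\mathcal C$ of properly embedded cones such that:*

1. *$\mathcal C/\Gamma$ is finite, and distinct cones have disjoint closures.*
2. *The stabilizer of $C\in\mathcal C$ has the form $\Gamma_C=\Theta_C\times\mathbb Z$. The group $\Theta_C$ acts properly and cocompactly on the base $H_C$, the factor $\mathbb Z$ acts trivially on it, and $C/\Gamma_C$ is diffeomorphic to $H_C/\Theta_C\times S^1$.*
3. *$\Gamma$ is hyperbolic relative to the groups $\Gamma_C$. Its Bowditch boundary is obtained from $\partial\Omega$ by collapsing each $\overline C\cap\partial\Omega$ to a point.*
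4. *Every point of $\partial\Omega\setminus\bigcup_{C\in\mathcal C}\overline C$ is $C^1$ and lies on no nontrivial segment of $\partial\Omega$. In particular it is extremal.*

**Previous work.** Benoist [Be] constructed the first non-strictly convex domains divided by Zariski dense groups, using reflection groups in low dimensions. More low-dimensional examples appear in [BDL, CLM]; see [RSS] for a recent overview. The proof in [BV] is the only one I know that covers all dimensions. It doubles a hyperbolic manifold with corners, bends the double in the sense of Johnson–Millson [JM] with alternately large and small parameters, opens the corners into boundary components, and doubles again. We keep this geometric idea, which is due to Blayac and Viaggi, but use none of their results.

**What is new.** The proof is new in three places.

- **Convexity.** The Lorentzian norm, which is concave on the timelike cone, glues to a positive differentiable function on the cone over the entire closed manifold. This rules out complete affine lines, and convexity follows by a short classical argument, which we include. This replaces the tubes, blow-ups and convex tessellations of [BV, §§4, 5, 7].
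- **The building block.** Four explicit vectors and a congruence replace the ping-pong argument of [BV, §8] and the separability theorem of Bergeron–Haglund–Wise [BHW].
- **The boundary.** Counting the sides of a polygon locates all properly embedded triangles. This replaces the analysis of fans and telescopes of tiles and the contraction estimates.

The first sentence of the theorem is proved in §§2–4, and the refinements are completed in §§5–6. We do not treat the other results of [BV], such as those on deformation spaces of 3-manifolds.

**Results quoted.** Let $\varphi=(1+\sqrt5)/2$, $\mathcal O=\mathbb Z[\varphi]$ and $V=\mathbb R^{d+1}$. Put
$$\langle x,y\rangle=x_1y_1+\dots+x_dy_d-\varphi\,x_0y_0,\qquad q(x)=-\langle x,x\rangle .$$
Let $\mathrm{SO}_0(d,1)$ be the identity component of the isometry group of this form. Beyond textbook material we use four results. The last two are needed only for the refinements.

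- **(A)** $\mathrm{SO}_0(d,1)\cap\mathrm{GL}_{d+1}(\mathcal O)$ is discrete and cocompact in $\mathrm{SO}_0(d,1)$ [BHC]. Its finite-index subgroup $G_0$ of matrices congruent to $1$ modulo $8$ is torsion-free, by Minkowski's lemma.
- **(B)** If a subgroup of $\mathrm{SO}_0(d,1)$ is irreducible on $V$, its Zariski closure contains $\mathrm{SO}_0(d,1)$ [BH, Proposition 1].
- **(C)** $\mathrm{PGL}_3(\mathbb R)$ acts properly on the space of pairs $(\omega,x)$, where $\omega\subset\mathbb{RP}^2$ is open and properly convex and $x\in\omega$, with the Hausdorff topology [Bz].
- **(D)** Yaman's characterization of relative hyperbolicity [Ya], stated in §6.

**Notation.** We work in the sphere $\mathbb S(V)$ of rays. For $E\subset\mathbb S(V)$, write $\overline E$ for its closure and $\hat E\subset V\setminus\{0\}$ for the union of its rays. Hyperbolic space $\mathbb H\subset\mathbb S(V)$ is given by $q>0$, $x_0>0$.

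## 2. A hyperbolic polyhedron

We use the following standard fact. If a group acts cocompactly and preserves a locally finite family of closed sets, then the family has finitely many orbits, and each member is cocompact under its stabilizer.

**Proposition 1.** *There exist a $d$-dimensional convex polyhedron $P\subset\mathbb H$ with a locally finite family of facets, a torsion-free discrete group $G<\mathrm{SO}_0(d,1)$ acting cocompactly on $P$, and a $G$-invariant colouring of the facets in black and white, such that:*

- **(P1)** *Distinct facets of the same colour have disjoint closures in $\mathbb S(V)$.*
- **(P2)** *Some two facets meet. Whenever two facets meet, they do so along a complete totally geodesic copy of $\mathbb H^{d-2}$, called a ridge, with dihedral angle less than $\pi/3$.*

*Proof.* In the Euclidean plane spanned by $e_1,e_2$, take
$$u_1=e_1,\qquad u_2=e_1+e_2,\qquad u_3=e_2,\qquad u_4=-e_1+\varphi e_2 .$$
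The lines they span occur in this cyclic order. The consecutive angles are $\pi/4$, $\pi/4$, $\pi/2-\arctan\varphi$ and $\arctan\varphi$, all less than $\pi/3$. For $i<j$, the determinant of $(u_i,u_j)$ is one of the units $1,\varphi,\varphi^2$. So each $u_k$ is an $\mathcal O$-linear combination of any two of the four vectors.

Let $U_i$ be the set of $u\in\mathcal O^{d+1}$ with $u\equiv u_i\pmod 8$ and $\langle u,u\rangle=\langle u_i,u_i\rangle$. For $u\in U_i$, call $u^\perp\cap\mathbb H$ a *wall of type $i$*. The group $G_0$ preserves each $U_i$.

The Galois conjugate of our form is positive definite, and the numbers $\langle u_i,u_i\rangle$ and their conjugates are less than $4$. So the conjugates of the vectors in $U_i$ are bounded. The vectors whose walls meet a given compact set are themselves bounded, hence finite in number. Thus the walls form a locally finite family.

Suppose the closures of the walls of $u\in U_i$ and $u'\in U_j$ meet, at a point $\xi\in\overline{\mathbb H}$. Consider
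$$t=\tfrac18\big(\langle u,u'\rangle-\langle u_i,u_j\rangle\big)\in\mathcal O .$$
The form is positive semidefinite on $\xi^\perp$, so Cauchy–Schwarz gives $|t|<1$. Cauchy–Schwarz for the conjugate form gives $|t^*|<1$, where $t^*$ is the conjugate of $t$. The integer $tt^*$ therefore vanishes, and $\langle u,u'\rangle=\langle u_i,u_j\rangle$.

If $i=j$, then $u-u'$ is isotropic, and so is zero because the conjugate form is definite. If $i\ne j$, then $u_i\mapsto u$, $u_j\mapsto u'$ defines an isometry of Euclidean planes. It sends each $u_k$ into $U_k$, since $u_k\in\mathcal Ou_i+\mathcal Ou_j$.

Hence, whenever the closures of two distinct walls meet, the walls intersect in a copy $R$ of $\mathbb H^{d-2}$. Exactly four walls meet $R$, one of each type, and they all contain it. They cut $\mathbb H$ into eight wedges of angle less than $\pi/3$, each bounded by walls whose types have opposite parity.

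Let $P$ be the closure in $\mathbb H$ of a component of the complement of the walls, chosen to meet $u_1^\perp\cap u_3^\perp$. Let $G$ be its stabilizer in $G_0$, and colour each facet by the parity of its type. For each $R$ as above, $P$ lies in one of the eight wedges. Among the four walls through $R$, only the two bounding that wedge can carry facets of $P$. This gives (P1). If $P$ meets $R$, then it coincides with the wedge in a neighbourhood of $R$. This gives (P2). ∎

Write $P^\circ$ for $P$ minus its ridges, which is a convex set. For a facet $F$, write $F^\circ=F\cap P^\circ$ for its relative interior.

## 3. A closed projective manifold

Let $\hat M\to M$ be a principal $\mathbb R_{>0}$-bundle over a $d$-manifold. A *linear atlas* on $\hat M$ consists of $\mathbb R_{>0}$-equivariant charts into $V\setminus\{0\}$ whose transition maps are locally in $\mathrm{GL}(V)$. It makes $\hat M$ an affine manifold and $M$ a projective manifold.

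We construct a closed manifold $X$, a bundle $\hat X\to X$ with a linear atlas, and a positive differentiable function $h$ on $\hat X$.

### 3.1. The bent double

Let $Y$ be the double of $P/G$, obtained from $(P/G)\times\{0,1\}$ by identifying the two boundaries. Let $Y^\circ$ be the complement of the image of the ridges. Doubling $\hat P^\circ/G$ gives a bundle $\hat Y^\circ\to Y^\circ$. Define $h=q$ on both halves.

For a facet $F$, let $s_F\in\mathrm{GL}(V)$ fix $\hat F$ pointwise and multiply its normal vector by $-16$ if $F$ is black, and by $-1/16$ if $F$ is white. In the interior of each half use the obvious charts. Near a point of $\hat F^\circ$ use the chart
$$(x,0)\mapsto x,\qquad (x,1)\mapsto s_Fx. \tag{3.1}$$
Since $s_{gF}=gs_Fg^{-1}$ for $g\in G$, this is a linear atlas on $\hat Y^\circ$.

In the chart (3.1), write points as $y+z\nu$, where $\nu$ is the inward unit normal of $F$ and $y\perp\nu$. Then $h=q(y)-z^2$ for $z\ge0$, and $h=q(y)-16^{\mp2}z^2$ for $z\le0$. So $h$ is differentiable.

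### 3.2. The picture at a ridge

Fix a ridge $R$ with angle $\theta$. Write $V=V_R\oplus N$, where $V_R$ is the span of $\hat R$ and $N$ is the orthogonal Euclidean plane. The stabilizer $\Theta$ of $R$ in $G$ acts freely, properly and cocompactly on $R$. It preserves colours, so it fixes both inward normals at $R$ and acts trivially on $N$.

Near $\hat R$ we have $\hat P=\hat R+S$ for a closed sector $S\subset N$. Choose orthonormal coordinates in which $S=\{0\le\arg w\le\theta\}$ and $e=(1,0)$ spans the white side. With $\mathrm{Rot}_\theta$ denoting rotation by $\theta$, put
$$A=\mathrm{Rot}_\theta\begin{pmatrix}1&0\\0&16\end{pmatrix},\qquad \tau=\mathrm{Rot}_\theta\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Extend both maps by the identity on $V_R$. The reflection $\tau$ exchanges the two sides of $S$, and multiplying out gives
$$s_{\rm black}=A\tau,\qquad s_{\rm white}=A^{-1}\tau. \tag{3.2}$$

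The characteristic polynomial of $A|_N$ is $t^2-17t\cos\theta+16$. It is positive at $t=1$ and negative at $t=4$, because $1/2<\cos\theta<1$. So $A|_N$ has real eigenvalues $\alpha>\beta>1$.

The vector $e$ is not an eigenvector. Write it as a sum $e_\alpha+e_\beta$ of eigenvectors, and from now on use the coordinates $w=ae_\alpha+be_\beta$ on $N$. The sector $S$ is spanned by $e$ and $Ae$, so
$$A(a,b)=(\alpha a,\beta b),\qquad S\setminus\{0\}=\{a>0,\ \beta/\alpha\le b/a\le1\}.$$
Thus the sectors $A^n(S\setminus\{0\})$, $n\in\mathbb Z$, tile the quadrant $\{a,b>0\}$.

Define a function $r$ on the half-plane $\{a>0\}$ by
$$r(A^nw)=|w|\quad(w\in S\setminus\{0\},\ n\in\mathbb Z),\qquad r(a,-b)=r(a,b),\qquad r(a,0)=0 .$$
This is consistent because $|Ae|=|e|$. The function $r$ is $A$-invariant and homogeneous of degree one. So is
$$\rho(a,b)=b\,(|b|/a)^\kappa,\qquad\text{where }\kappa=\frac{\log\beta}{\log(\alpha/\beta)}>0 .$$
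Comparing the two functions on the compact arc $\{w\in S:|w|=1\}$ shows that $r/|\rho|$ lies between two positive constants wherever $b\neq0$. This has two consequences.

- The function $r$ is continuous, and it is differentiable with zero derivative at each point of $\{b=0\}$.
- The sublevel sets of $r$ in $\{a>0\}/\langle A^2\rangle$ are compact, because $(\log a,\rho)$ identifies this quotient with $S^1\times\mathbb R$.

### 3.3. The necks

By cocompactness and local finiteness, choose $0<\varepsilon<1$ so that the sets
$$\{v+w:\ v\in\hat R,\ w\in S,\ |w|^2\le\varepsilon^2q(v)\},$$
one for each ridge $R$, are pairwise disjoint, lie in $\hat P$, and meet only the two facets at $R$. Their doubles give tubular neighbourhoods of the submanifolds $R/\Theta\subset Y$. Define an open subset of $V$ and a positive function on it by
$$\hat K=\{v+w:\ v\in\hat R,\ w=(a,b),\ a>0,\ r(w)^2<\varepsilon^2q(v)\},\qquad h(v+w)=q(v)-r(w)^2 .$$
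Both are invariant under $\Theta\times\langle A^2\rangle$ and under the reflection $\sigma(v,a,b)=(v,a,-b)$.

The *neck* at $R$ is $K/(\Theta\times\langle A^2\rangle)$. Normalizing $q(v)=1$ identifies it with $R/\Theta\times\big(\{r<\varepsilon\}/\langle A^2\rangle\big)$. The corresponding quotient of $\hat K$ has a linear atlas inherited from $V$. The map
$$\psi(v+w,0)=v+w,\qquad\psi(v+w,1)=v+A\tau w$$
identifies the open punctured tube around $R/\Theta$ with the half $\{b>0\}$ of the neck. Indeed, $S\cup AS$ gives a fundamental domain for $\langle A^2\rangle$ in the quadrant. By (3.2), $\psi$ agrees with the chart (3.1) along the black facet, and agrees with it modulo $A^2$ along the white facet. So $\psi$ is well defined and respects the linear atlases. It also respects $h$, since $q(v+w)=q(v)-|w|^2$ and $r(w)=r(A\tau w)=|w|$ for nonzero $w\in S$.

Take two copies of $Y^\circ$ and one neck for each $G$-orbit of ridges. Glue each neck to the first copy by $\psi$ and to the second by $\sigma\psi$. Call the result $X$, and glue the bundles in the same way to obtain $\hat X$.

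Equivalently, remove the open tubes of size $\varepsilon/2$ from both copies of $Y$, and join the resulting boundaries by the compact pieces $\{r\le\varepsilon/2\}$ of the necks. So $X$ is a closed connected manifold. It is orientable, because $Y$ and the necks are orientable and $\sigma$ reverses the orientation of every neck.

The bundle $\hat X$ carries a linear atlas and a positive function $h$. This function is differentiable on the two copies of $\hat Y^\circ$ by §3.1, and along $\{b=0\}$ by §3.2.

Let $Z\subset X$ be the closed hypersurface formed by the loci $\{b=0\}$. Its components are
$$C_R/(\Theta\times\langle A^2\rangle)\cong R/\Theta\times S^1,\qquad\text{where }\ \hat C_R=\hat R+\mathbb R_{>0}\,e_\alpha. \tag{3.3}$$

## 4. Convexity and Zariski density

A path in an affine manifold is *affine* if it has the form $t\mapsto x+ty$ in charts.

**Lemma 2.** *Every affine path $c:\mathbb R\to\hat X$ is constant.*

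*Proof.* The set $\hat Z$ is closed and is locally a hyperplane. So $c^{-1}(\hat Z)$ is either all of $\mathbb R$ or a closed discrete set. In the first case $c$ lifts to some $\hat C_R$, which contains no line.

In the second case, consider the differentiable function $f=\sqrt{h\circ c}$. Near a point outside $c^{-1}(\hat Z)$, it consists of at most two pieces of the form $\sqrt{q(x+ty)}$ with $x+ty\in\hat{\mathbb H}$. Each piece is concave, by the reverse triangle inequality. A differentiable function that is concave on each side of a point is concave across it. Applying this first at the facets and then at $c^{-1}(\hat Z)$ shows that $f$ is concave on $\mathbb R$.

A positive concave function on $\mathbb R$ is constant. But if $q(x+ty)$ is a positive constant on an interval, then $x$ is timelike, $y\perp x$ and $q(y)=0$, so $y=0$. Thus $c$ is constant on an interval, and hence everywhere. ∎

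Certifying convexity by a function on $\hat X$ is an idea of Koszul [Kz]; see also [CLT]. Our $\sqrt h$ is not strictly concave along $\hat Z$, so we use Kobayashi's criterion instead [Kb, Go]. Here is a complete proof, based on Brody's rescaling [Br].

**Lemma 3.** *Let $M$ be a closed connected affine manifold in which every affine path $\mathbb R\to M$ is constant. Then the developing map $D$ is a diffeomorphism from $\widetilde M$ onto a convex open set containing no line.*

*Proof.* Fix a Riemannian metric on $M$. We claim that there is a constant $L$ with $\|c'(0)\|\le L$ for all affine paths $c:[-1,1]\to M$.

Otherwise there are such paths $c_n$ with $m_n=\max_t(1-|t|)\|c_n'(t)\|\to\infty$. Let $t_n$ attain the maximum. The path $s\mapsto c_n(t_n+s/\|c_n'(t_n)\|)$ is defined for $|s|\le m_n/2$, has speed at most $2$ there, and has speed $1$ at $0$. By Arzelà–Ascoli, a subsequence converges locally uniformly on $\mathbb R$. Reading in charts, the limit is affine and has speed $1$ at $0$. This contradicts the hypothesis and proves the claim.

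Fix $x\in\widetilde M$. Let $W$ be the set of endpoints of affine paths $[0,1]\to\widetilde M$ starting at $x$. It is open, as one sees by varying the initial velocity.

To see that $W$ is closed, let $c_n$ join $x$ to $y_n$, with $y_n\to y$. The developed velocities $D(y_n)-D(x)$ are bounded. Using fixed charts at $x$ and $y$, we can therefore extend all $c_n$ with $n$ large to one interval $[-s,1+s]$, with $s>0$. By the claim, their speed on $[0,1]$ is at most $L/s$. The Riemannian metric on $\widetilde M$ is complete, so a subsequence converges to an affine path from $x$ to $y$.

Thus any two points of $\widetilde M$ are joined by an affine path. Such a path develops to a straight segment, so $D$ is injective and has convex image. By hypothesis the image contains no line. ∎

By Lemma 2, Lemma 3 applies to the closed affine manifold $\hat X/\langle x\mapsto2x\rangle$. Its developing map is $\mathbb R_{>0}$-equivariant, so it identifies the universal cover of $\hat X$ with an open convex cone $\hat\Omega\subset V$ containing no line. Hence $\Omega$ is properly convex and
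$$X=\Omega/\Gamma,$$
where $\Gamma\cong\pi_1X$ acts freely and properly by projective transformations. It is torsion-free because $X$ is aspherical. It preserves orientation, so after rescaling matrices by positive scalars it lies in $\mathrm{SL}(V)$. We suppress these scalars. The projection to $\mathbb{RP}^d$ is injective on $\overline\Omega$, and $h$ lifts to a positive continuous function on $\hat\Omega$.

**The cones.** Let $\mathcal C$ be the set of components of the preimage of $Z$ in $\Omega$. It is nonempty and $\mathcal C/\Gamma$ is finite.

The set $\hat K$ is simply connected, because every ray in the half-plane $\{a>0\}$ meets $\{r<\varepsilon\}$ in an initial interval. So $\hat K\to\hat X$ lifts to $\hat\Omega$. Each lift is locally linear, hence the restriction of an element of $\mathrm{GL}(V)$. Given $C\in\mathcal C$, we may therefore choose coordinates in which the lift is the inclusion and
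$$C=C_R,\qquad\Gamma_C=\Theta\times\langle A^2\rangle. \tag{4.1}$$
Together with (3.3), this proves part 2 of the theorem.

The set $C$ is closed in $\Omega$ and open in the hyperplane it spans. It is therefore the whole intersection of $\Omega$ with that hyperplane, and is a properly embedded cone. Its relative boundary contains segments, so **$\Omega$ is not strictly convex**.

**The tiles.** The manifold $X$ contains four copies of $P^\circ/G$. The four maps $P^\circ\to X$ also lift to $\Omega$ by linear maps, and we call the images of the lifts *tiles*. The tiles and cones form a countable cover of $\Omega$.

Given a tile, choose coordinates in which its lift is the inclusion of $\hat P^\circ$. Then $G<\Gamma$, and $h=q$ on $\hat P^\circ$. By (3.1), all the maps $s_F^{\pm1}$ are lifts of the other half of the same double. Here the sign is $+$ if our tile covers half $0$, and $-$ if it covers half $1$. So if the facets $F,F'$ meet in a ridge $R$, then
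$$m_R=s_F^{\pm1}s_{F'}^{\mp1}\in\Gamma .$$
This matrix is the identity on $V_R$ and has determinant $256$ or $1/256$.

**Zariski density.** Since $d\ge3$, ridges have positive dimension, so no point of $P$ is an extreme point of $\overline P$. Hence $\overline P$ is the convex hull of $\Lambda=\overline P\cap\partial\mathbb H$, and $\Lambda$ spans $V$. By cocompactness, $\Lambda$ is the limit set of $G$.

Suppose $G$ preserves a proper nonzero subspace $W\subset V$. If $W$ is nondegenerate, then $W$ or $W^\perp$ meets $\hat{\mathbb H}$ and so contains $\hat\Lambda$. If $W$ is degenerate, then the discrete group $G$ fixes a point of $\partial\mathbb H$, and so $|\Lambda|\le2$. Both are impossible, so $G$ is irreducible.

By (B), the Lie algebra $\mathfrak g$ of the Zariski closure of $\Gamma$ contains $\mathfrak{so}(d,1)$. The matrix $m_R$ does not preserve $q$ up to a scalar, so it does not normalize $\mathfrak{so}(d,1)$. It does normalize $\mathfrak g$, so $\mathfrak g\ne\mathfrak{so}(d,1)$. Finally, $\mathfrak{sl}(V)/\mathfrak{so}(d,1)$ is the irreducible $\mathfrak{so}(d,1)$-module of traceless symmetric tensors. Hence $\mathfrak g=\mathfrak{sl}(V)$, and **$\Gamma$ is Zariski dense**.

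This proves the first sentence of the theorem.

## 5. The boundary

A *plane section* of $\Omega$ is its nonempty intersection with a projective $2$-plane $\Pi$.

**Lemma 4.** *If a plane section $T=\Pi\cap\Omega$ is a triangle, then it lies in some $C\in\mathcal C$.*

*Proof.* Consider a tile, in coordinates where it is $P^\circ$. Its ridges miss $\Omega$, since they are fixed by the nontrivial elements $m_R\in\Gamma$. Its ideal points miss $\Omega$, since $q$ vanishes there while $h$ is continuous and positive. So $\overline P\cap\Omega=P^\circ$.

For each facet $F$, let $\ell_F$ be a linear form vanishing on $F$ and positive inside $P$. The set $F^\circ$ is closed in $\Omega$ and open in its hyperplane, so $F^\circ=\Omega\cap\{\ell_F=0\}$. A segment from an interior point of $P$ to a point of $\overline\Omega\setminus\overline P$ crosses $\partial\overline P$ exactly once. It does so inside $\Omega$, hence in exactly one $F^\circ$. Therefore:
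$$\text{at each point of }\overline\Omega\setminus\overline P,\text{ exactly one of the forms }\ell_F\text{ is negative.} \tag{5.1}$$

Suppose $T$ meets the interior of $P$. Applying (5.1) to the three vertices shows that *at most three* of the $\ell_F$ take negative values on $\overline T$. By (5.1) again, $E=\Pi\cap\overline P$ is the polygon cut out of $\overline T$ by these forms.

The sides of $E$ lie in $\partial\overline P$, and $\partial\mathbb H$ contains no segment. So the midpoint of each side lies in a facet, and any facet containing the midpoint contains the side in its closure. Two sides cannot lie in the same $\overline F$, because $\ell_F$ does not vanish identically on $\Pi$. By (P1), facets belonging to adjacent sides therefore have opposite colours.

It follows that $E$ has at least four sides. It also follows that no midpoint lies on a ridge, since that side would belong to facets of both colours. So each midpoint lies in some $F^\circ\cap\Pi\subset T$, and that $\ell_F$ takes negative values on the open triangle $T$. We have found *at least four* such forms, a contradiction.

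Thus $T$ misses the interiors of all tiles. It is covered by countably many hyperplane sections of $\Omega$, namely the cones and the open facets of tiles, so it lies in one of them.

Suppose $T\subset F^\circ$. The midpoint of each side of $T$ lies in $F\setminus\Omega$, hence in a ridge $F\cap F'$, and then the side lies in $\overline{F'}$. The three facets $F'$ have the same colour, so they coincide by (P1). Then $T$ lies in a ridge, which is absurd. So $T$ lies in a cone. ∎

Give $\Omega$ its Hilbert metric, and let $\delta(x)$ be the distance from $x$ to $\bigcup\mathcal C$. Since $Z$ is a compact embedded hypersurface, $\mathcal C$ is locally finite, and distinct cones are more than $2\eta$ apart for some $\eta>0$. So a connected subset of $\{\delta<\eta\}$ lies within $\eta$ of a single cone. In a chart where $\Omega$ is bounded, the Hilbert metric dominates a multiple of the Euclidean one. Hence, for $p\in\Omega$ and $\xi\in\partial\Omega$:
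$$\text{if }\delta\to0\text{ along the ray }[p,\xi),\text{ then }\xi\in\overline C\text{ for some }C\in\mathcal C. \tag{5.2}$$

The next step is Benzécri's rescaling argument [Bz], as used in [Be].

**Lemma 5.** *Let $\omega=\Pi\cap\Omega$ be a plane section and let $p,p'\in\omega$. Let $\xi\in\partial\omega$ be non-extremal or not $C^1$ for $\omega$. If $x_n\in\omega\cap\operatorname{conv}(p,p',\xi)$ and $x_n\to\xi$, then $\delta(x_n)\to0$.*

*Proof.* It suffices to prove this along a subsequence. If $\xi$ is not $C^1$, take an affine chart of $\Pi$ containing $\overline\omega$, with origin $\xi$. If $\xi$ is non-extremal, take a chart with origin in $\omega$ whose line at infinity supports $\omega$ at $\xi$.

Dilate by $1/|x_n|$. The dilates of $\omega$ converge to its tangent cone at $\xi$ in the first case, and to its asymptotic cone in the second. Each is a sector with angle in $(0,\pi)$, that is, a projective triangle. The points $x_n/|x_n|$ subconverge to an interior point of it.

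By cocompactness, choose $\gamma_n\in\Gamma$ so that, along a subsequence, $\gamma_nx_n\to x\in\Omega$ and $\gamma_n\Pi\to\Pi'$. Then $(\gamma_n\omega,\gamma_nx_n)\to(\Pi'\cap\Omega,x)$. Identify $\gamma_n\Pi$ with $\Pi'$ by projective maps tending to the identity. By (C), the two limits we have found are projectively equivalent. So $\Pi'\cap\Omega$ is a triangle, and Lemma 4 gives $\delta(x_n)\to\delta(x)=0$. ∎

**Proof of part 4.** Let $\xi\in\partial\Omega$ be non-extremal or not $C^1$. Then it has the same property in some plane section. In the first case, use a boundary segment through $\xi$ and a point of $\Omega$. In the second, use $\xi$ and two points of $\Omega$ at which two supporting forms at $\xi$ have different ratios. By Lemma 5 and (5.2), $\xi$ lies in some $\overline C$.

A nontrivial segment of $\partial\Omega$ has uncountably many non-extremal points, so two of them lie in the same $\overline C$. Since $\overline C$ is a hyperplane section of $\overline\Omega$, we conclude:
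$$\text{every nontrivial segment of }\partial\Omega\text{ lies in some }\overline C. \tag{5.3}$$
These two statements give part 4. ∎

**Proof of part 1.** Only disjointness remains. Suppose $\xi\in\overline C\cap\overline{C'}$ with $C\ne C'$, so that $\xi\in\partial\Omega$. Choose $p\in C$ and $p'\in C'$. The disjoint rays $[p,\xi)\subset C$ and $[p',\xi)\subset C'$ span a plane section $\omega$. Take an affine chart containing $\overline\omega$, with origin $\xi$.

If $\xi$ is not $C^1$ for $\omega$, Lemma 5 gives $\delta<\eta$ on the whole segment $[tp,tp']$ for small $t>0$. This is impossible, because the segment joins two different cones.

If $\xi$ is $C^1$ for $\omega$, slide $p$ or $p'$ along its ray until $[p,p']$ is parallel to the tangent line. As $t\to0$, the domains $t^{-1}\omega$ exhaust a half-plane containing the whole line through $p$ and $p'$. So the Hilbert distance from $tp\in C$ to $tp'\in C'$ tends to $0$. This is also impossible. ∎

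## 6. Relative hyperbolicity

This section follows the strategy of Weisman [We], Islam–Zimmer [IZ] and [BV]. The reflection $\sigma$ makes the parabolic points easy to handle.

Let a group act on a compact metrizable space $\mathcal B$. It is a *convergence group* if every sequence of distinct elements has a subsequence converging to a constant, locally uniformly off one point. A point $z$ is *conical* if there are elements $\gamma_n$ and points $z_1\ne z_2$ with $\gamma_nz\to z_1$ and $\gamma_nz'\to z_2$ for all $z'\ne z$. It is *bounded parabolic* if its stabilizer is infinite and acts properly and cocompactly on $\mathcal B\setminus\{z\}$. For a convergence group, no point is both [Tu].

**(D)** [Ya, Theorem 0.1]. *Let a convergence group act on a nonempty perfect compact metrizable space $\mathcal B$, with every point conical or bounded parabolic. Suppose the bounded parabolic points form finitely many orbits and have finitely generated stabilizers. Then the group is hyperbolic relative to these stabilizers, with Bowditch boundary $\mathcal B$.*

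For $\xi,\zeta\in\partial\Omega$, write $\xi\sim\zeta$ if they are equal or lie in the same $\overline C$. By part 1, this is an equivalence relation. Put $\mathcal B=\partial\Omega/{\sim}$ and fix $o\in\Omega$. By (5.3), $[\xi,\zeta]\subset\partial\Omega$ implies $\xi\sim\zeta$. Since Hilbert balls are compact and segments are geodesics, it follows that:
$$\text{two sequences at bounded distance that converge to boundary points have equivalent limits.} \tag{6.1}$$

**The space $\mathcal B$.** By local finiteness, a limit of segments lying in pairwise distinct closed cones is contained in $\partial\Omega$. So $\sim$ is closed, and $\mathcal B$ is compact and metrizable. It is connected and has more than one point, so it is perfect.

**Convergence.** Let $\gamma_n\in\Gamma$ be distinct, and pass to a subsequence with $\gamma_n^{\pm1}o\to\xi^\pm\in\partial\Omega$. Suppose that $\zeta_n\to\zeta\not\sim\xi^-$ in $\partial\Omega$, and that $\gamma_n\zeta_n\to\zeta'$ along a subsequence.

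The open segment $(\xi^-,\zeta)$ lies in $\Omega$, so there are points $z_n\in[\gamma_n^{-1}o,\zeta_n)$ converging in $\Omega$. The points $\gamma_nz_n\in[o,\gamma_n\zeta_n)$ stay at bounded distance from $\gamma_no$. They therefore leave every compact set and tend to $\zeta'$. By (6.1), $\zeta'\sim\xi^+$. Thus $\gamma_n\to[\xi^+]$ locally uniformly on $\mathcal B\setminus\{[\xi^-]\}$.

**Conical points.** Let $\xi\in\partial\Omega$ lie in no $\overline C$. By (5.2), there are points $x_n\to\xi$ on $[o,\xi)$ with $\inf\delta(x_n)>0$. Passing to a subsequence, choose distinct $\gamma_n\in\Gamma$ with
$$\gamma_nx_n\to x\in\Omega,\qquad\gamma_n^{\pm1}o\to\xi^\pm,\qquad\gamma_n\xi\to\zeta .$$
By (6.1), $\xi^-\sim\xi$. The point $x\in[\xi^+,\zeta]$ lies in $\Omega$ but in no cone, so $\zeta\not\sim\xi^+$. By the previous paragraph, $[\xi]$ is conical.

**Parabolic points.** Let $C\in\mathcal C$, and use the coordinates of (4.1). The manifold $X$ has a projective involution which exchanges the two copies of $Y^\circ$ and is given by $\sigma$ on each neck. Its lift fixing $C$ is $\sigma$, so $\sigma$ preserves $\hat\Omega$. Therefore $x\mapsto x+\sigma x$ induces a continuous $\Gamma_C$-equivariant map $\mathrm{pr}:\partial\Omega\to\overline C$, which fixes $\overline C\cap\partial\Omega$.

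If $\xi\notin\overline C$, then $\mathrm{pr}(\xi)$ is an interior point of the segment $[\xi,\sigma\xi]$. This segment meets $\overline C$ without lying in it. By (5.3) and part 1, it is not contained in $\partial\Omega$, and so $\mathrm{pr}(\xi)\in C$. Thus $\mathrm{pr}^{-1}(C)=\partial\Omega\setminus\overline C$.

Let $z_C\in\mathcal B$ be the point given by $C$. Since $\partial\Omega$ is compact, both maps
$$C\ \longleftarrow\ \partial\Omega\setminus\overline C\ \longrightarrow\ \mathcal B\setminus\{z_C\}$$
are proper. They are equivariant, and the second is onto. The infinite, finitely generated group $\Gamma_C$ acts properly and cocompactly on $C$, hence also on the other two spaces. It is the stabilizer of $z_C$, so $z_C$ is bounded parabolic.

Now (D) gives part 3, and the theorem is proved. ∎

## References

- [BDL] S. Ballas, J. Danciger, G.-S. Lee, *Convex projective structures on nonhyperbolic three-manifolds*, Geom. Topol. 22 (2018).
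- [Be] Y. Benoist, *Convexes divisibles IV*, Invent. Math. 164 (2006).
- [BH] Y. Benoist, P. de la Harpe, *Adhérence de Zariski des groupes de Coxeter*, Compos. Math. 140 (2004).
- [Bz] J.-P. Benzécri, *Sur les variétés localement affines et localement projectives*, Bull. Soc. Math. France 88 (1960).
- [BHW] N. Bergeron, F. Haglund, D. Wise, *Hyperplane sections in arithmetic hyperbolic manifolds*, J. Lond. Math. Soc. 83 (2011).
- [BV] P.-L. Blayac, G. Viaggi, *Divisible convex sets with properly embedded cones*, Publ. Math. IHÉS 141 (2025), 99–189. Numbering follows arXiv:2302.07177 (February 2023).
- [BHC] A. Borel, Harish-Chandra, *Arithmetic subgroups of algebraic groups*, Ann. of Math. 75 (1962).
- [Br] R. Brody, *Compact manifolds and hyperbolicity*, Trans. Amer. Math. Soc. 235 (1978).
- [CLM] S. Choi, G.-S. Lee, L. Marquis, *Convex projective generalized Dehn filling*, Ann. Sci. Éc. Norm. Supér. 53 (2020).
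- [CLT] D. Cooper, D. Long, S. Tillmann, *Deforming convex projective manifolds*, Geom. Topol. 22 (2018).
- [Go] W. Goldman, *Geometric Structures on Manifolds*, Amer. Math. Soc., 2022.
- [IZ] M. Islam, A. Zimmer, *The structure of relatively hyperbolic groups in convex real projective geometry*, arXiv preprint, 2022.
- [JM] D. Johnson, J. Millson, *Deformation spaces associated to compact hyperbolic manifolds*, in Discrete Groups in Geometry and Analysis, Birkhäuser, 1987.
- [Kb] S. Kobayashi, *Projectively invariant distances for affine and projective structures*, Banach Center Publ. 12 (1984).
- [Kz] J.-L. Koszul, *Déformations de connexions localement plates*, Ann. Inst. Fourier 18 (1968).
- [RSS] S. Riolo, A. Seppi, L. Slavich, *Convex projective manifolds, symmetric spaces and geometric decompositions*, arXiv:2607.05662.
- [Tu] P. Tukia, *Conical limit points and uniform convergence groups*, J. Reine Angew. Math. 501 (1998).
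- [We] T. Weisman, *Dynamical properties of convex cocompact actions in projective space*, J. Topol. 16 (2023).
- [Ya] A. Yaman, *A topological characterisation of relatively hyperbolic groups*, J. Reine Angew. Math. 566 (2004).
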